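\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Choosing integration points with bounded weights at any order of perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I show how to sample the space of loop momenta so that the Monte Carlo weights are bounded for every absolutely convergent, piecewise algebraic integrand. The loop order, the masses, and the arrangement of soft, collinear and scattering singularities are arbitrary. The variables are chosen one at a time, near the values at which the remaining integrations can be pinched. For singularities on linear subspaces, a simpler method gives bounded weights at polynomial cost per point.
\end{abstract}

\maketitle

\section{Introduction}

One can calculate a cross section in quantum chromodynamics by adding the real and virtual contributions under one integral over spatial loop momenta and evaluating that integral by the Monte Carlo method \cite{SoperMethod}. Loop-tree duality \cite{LTD}, local unitarity \cite{LU} and threshold subtraction \cite{Kermanschah} have developed this approach, and a next-to-leading order version has recently been automated \cite{OpenLoops}. After the divergences cancel, the integrand may still have integrable singularities and narrow ridges. If the density of points misses some of them, the variance can be infinite. This paper concerns how to find a density that misses none.

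Soper \cite{Soper} constructed a density for three jet observables in $e^+e^-$ annihilation at next-to-leading order. He classified the scattering singularities of the one loop subgraphs, introduced elliptical coordinates for them, and added points near soft exchanges and near tangencies between surfaces. The widths of the peaks were estimated case by case, and no global bound on the weights was claimed. Later methods use channels for collinear line segments \cite{BRW}, for every loop momentum basis \cite{Capatti}, or for the soft and collinear regions of two loop amplitudes \cite{KV}. These methods also come without a general bound.

Proved bounds are available for tropical sampling \cite{Borinsky}, which works with the Newton polytopes of polynomials that do not vanish inside the integration region. Borinsky and Fraaije \cite{BF} carried it over to loop momentum space for products of Euclidean propagators, using tables with $2^E$ entries for $E$ propagators. Their density accounts for soft singularities. It does not follow collinear singularities or scattering surfaces.

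The main result here, Theorem 1, applies to all of these singularities at any loop order, including their intersections and tangencies. It gives an explicit density for which the weights are bounded whenever the integral converges absolutely. No density can do this under a weaker condition. The largest weight exceeds the ideal one by at most a constant times a power of a logarithm, and the constant does not depend on masses or external momenta. The density requires no knowledge of the strengths of the singularities or the widths of the ridges. I know of no earlier sampling method with such a guarantee.

In principle, one could extract a good density from a resolution of singularities \cite{BW} or from a cell decomposition \cite{Collins,Preparation,BN}. The standard cell decomposition has a size doubly exponential in the number of variables. The new point is that one needs only the values at which the remaining integrations can be pinched, and their number is singly exponential. Such values appear in the work of Lairez, Mezzarobba and Safey El Din \cite{LMS}, who compute volumes by solving differential equations between them. I show that the distance to the nearest one bounds the ideal density, so that no partial integral has to be computed.

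Section~II specifies the integrands and Sec.~III explains what the density must accomplish. Section~IV gives the method and states Theorem 1, which is proved in Secs.~V through VII. Section~VIII gives the simpler method for linear singularities. Section~IX contains a summary and the limitations of the results.

\section{Review of the numerical method}

After the energy integrations, a graph with $L$ loops contributes
\begin{equation}
{\cal I}=\int\! dl\ f(l),\qquad
f(l)=\Re\sum_C {\cal J}_C(l)\,{\cal G}_C\big(l+i\kappa_C(l)\big),
\end{equation}
where $l$ has $n=3L$ components. The sum runs over cuts, $\kappa_C$ is a contour deformation with jacobian ${\cal J}_C$, and ${\cal G}_C$ includes the measurement function and the ultraviolet subtractions \cite{SoperMethod}. Threshold subtractions may take the place of the deformation.

I make two assumptions. The first is that $\int|f|<\infty$. The second is that $f$ is {\it semialgebraic}, meaning that its graph is described by finitely many polynomial equations and inequalities. This holds if $f$ is built by arithmetic, extraction of roots, and comparisons. Feynman rules, thrust, jet clustering and histogram bins are of this kind, and the deformation and auxiliary weight functions can be chosen so. It is also enough for $|f|$ to be bounded by an integrable semialgebraic function.

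Substitute $l_k=\mu(2x_k-1)/[x_k(1-x_k)]$, with $\mu$ a fixed scale, and absorb the jacobian into $f$. The integration region is now the cube $(0,1)^n$.

We will describe the singularities by a list of real polynomials $g_1,\dots,g_M$ that includes all $x_k$ and $1-x_k$. Let $g$ be their product and $\Delta$ its degree. Call the connected components of $\{g\ne0\}$ in the cube {\it chambers}. We consider functions that, on each chamber, have the form
\begin{equation}
F(x)=c\prod_{i=1}^M|g_i(x)|^{s_i},\qquad c\ge0,\quad |s_i|\le\sigma .
\label{F}
\end{equation}
The number $c$ and the real exponents $s_i$ may depend on the chamber.

Every semialgebraic $|f|$ is comparable to such a function. Indeed, $z=|f(x)|$ is a root of some nonzero polynomial $\sum_{j=0}^r b_j(x)z^j$ \cite{BCR}. Suppose that $z\ne0$ and that the $b_j(x)$ do not all vanish. The largest term, say the $i$th, is at most $r$ times as large as some other term, say the $j$th. Thus $z$ is within a factor $r$ of $|b_j/b_i|^{1/(i-j)}$. The set where $f=0$ is semialgebraic, as is the set where $(i,j)$ is the first pair with this property. Put the polynomials defining these sets, and the nonzero $b_j$, in the list. We obtain an $F$ of the form (\ref{F}) with
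\begin{equation}
F/r^2\le|f|\le F
\label{compare}
\end{equation}
almost everywhere. If power counting supplies a simpler integrable bound of the form (\ref{F}), one can use that instead.

\section{General principles for the choice of points}

A point drawn with density $\rho$ has weight $f/\rho$. For every $\rho$, the supremum of $|f|/\rho$ is at least $\int|f|$, with equality for $\rho\propto|f|$. Our goal is therefore to keep $F/\rho$ close to $I=\int F$.

Define the partial integrals
\begin{equation}
m_k(x_1,\dots,x_k)=\int\! dx_{k+1}\cdots dx_n\ F(x),
\end{equation}
so that $m_n=F$ and $m_0=I$. Write $x'=(x_1,\dots,x_{k-1})$. The ideal density for $x_k$, once $x'$ has been chosen, is $m_k/m_{k-1}$. Evaluating it is as hard as the original problem. We will instead find a finite set of complex numbers, depending on $x'$, such that
\begin{equation}
\frac{m_k(x',x_k)}{m_{k-1}(x')}\le\frac{C}{d_k},
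\label{key}
\end{equation}
where $d_k$ is the distance from $x_k$ to that set. Here and through Sec.~VII, $C$ denotes a constant that depends only on $n$, $\Delta$ and $\sigma$. Its value may change from line to line.

Equation (\ref{key}) says that the ideal density has no narrow peaks except near these numbers. We can cover all such peaks by sampling the distance to each number nearly uniformly on a logarithmic scale.

\section{Organization of the sampling method}

Suppose that $x'$ has been chosen. Write $t=x_k$ and $y=(x_{k+1},\dots,x_n)$, and let $t$ and $y$ be complex. Define
\begin{equation}
\nu^2=\frac{|\nabla_y g|^2+|g|^4}{|\partial_tg|^2+|\nabla_yg|^2+|g|^4}.
\end{equation}
Call $t_*$ a {\it center} if there is a sequence of points $(t,y)$ with $g\neq0$ along which
\begin{equation}
t\to t_*,\qquad \big(1+|y|^2+|g|^{-2}\big)\,\nu^2\to0 .
\label{center}
\end{equation}
We also count 0 and 1 as centers.

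Condition (\ref{center}) plays the role of the Landau equations for the $y$ integration. For example, a single smooth surface, $g=y-t^2$, gives no solution. Two tangent surfaces, $g=y(y-t^2)$, give $t_*=0$, as one sees by taking $y=t^2/2$. Unlike the equations $g=\nabla_yg=0$, the condition remains useful when the surfaces intersect for every $t$.

To count the centers, consider the smooth hypersurface
\begin{equation}
X=\{z=(t,y,w):\ w\,g(x',t,y)=1\}\subset\mathbb C^{n-k+2}.
\end{equation}
Its conormal is proportional to $(\partial_tg,\nabla_yg,g^2)$, so $\nu$ is the norm of $dt$ restricted to the tangent space of $X$. Thus (\ref{center}) says that $(1+|z|)\nu\to0$. This is the definition of a {\it generalized critical value} of the function $t$ on $X$.

Jelonek and Kurdyka \cite{JK} proved that a nonconstant polynomial of degree $a$ on a smooth hypersurface of degree $b$ in $\mathbb C^N$ has at most $(a+b-1)^{N-1}b$ generalized critical values. They also gave an algorithm to compute these values; see Ref.~\cite{BFS} for later algorithms. The number of centers therefore satisfies
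\begin{equation}
N_k\le(\Delta+1)^{n-k+2}+2 .
\label{count}
\end{equation}
We may ignore the set of $x'$ for which $g$ vanishes identically, since it has measure zero.

The method consists of the following steps for $k=1,\dots,n$.
\begin{enumerate}
\item Find the centers. Let $a_j$ be the point of $[0,1]$ nearest to the $j$th center.
\item Choose $j$ and a sign uniformly, and choose $\xi$ uniformly in $(0,1)$.
\item Set $x_k=a_j\pm\exp(2-2/\xi)$. If $x_k\notin(0,1)$, record weight zero and stop.
\end{enumerate}
Inside the cube, the resulting density is
\begin{equation}
\rho=\prod_{k=1}^n\rho_k,\qquad
\rho_k=\frac1{2N_k}\sum_{j=1}^{N_k}\varphi(|x_k-a_j|),\qquad
\varphi(u)=\frac{2}{u\,[2+\ln(1/u)]^2}.
\label{rho}
\end{equation}
It is evaluated as the point is generated, and it depends only on $g$.

\medskip\noindent{\bf Theorem 1.} {\it Let $F$ have the form (\ref{F}), with $0<I<\infty$. There is a $\delta\in(0,1]$ for which
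\begin{equation}
R=I^{-1-\delta}\int F^{1+\delta}
\end{equation}
is finite. For every such $\delta$, the density (\ref{rho}) satisfies
\begin{equation}
\frac F\rho\le C\,I\left[\frac{1+\ln R}{\delta}\right]^{2n}
\label{main}
\end{equation}
almost everywhere, where $C$ depends only on $n$, $\Delta$ and $\sigma$.}
\medskip

Together with Eq.~(\ref{compare}), this gives bounded weights for every integrand of Sec.~II. In particular, the error after $N$ points is $O(N^{-1/2})$. With a bound on the weights, rejection sampling produces the ideal distribution $\rho\propto|f|$ in a finite expected number of trials.

One may count the final state momenta among the $x_k$ or hold them fixed. Fixed momenta and masses enter only through the coefficients of the $g_i$ and the numbers $c$, so they do not affect $C$. Suppose, for instance, that at fixed $\delta$ the ratio $R$ grows like a power of $1/(1-T)$ as the thrust $T$ approaches 1. Then the largest weight stays within a power of $\ln[1/(1-T)]$ of the best value that any density could give.

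The estimate of ${\cal I}$ is unbiased for any rule that assigns centers. An incomplete list affects only the fluctuations, and extra centers increase the bound only through their number.

The proof has three parts. We show that $m_k$ is holomorphic in any disc free of centers. We bound its analytic continuation in terms of its real values. The maximum principle then gives Eq.~(\ref{key}). In proving Eq.~(\ref{key}) we may treat the chambers separately and add the results. Thus, in the next two sections, $F$ is supported on one chamber, $c=1$, and the signs of the $g_i$ are chosen so that they are positive there.

\section{Analyticity of the partial integrals}

The first lemma is a version of the familiar principle that an integral is analytic away from its Landau singularities \cite{Pham}. I give the argument because the integrand is singular on the boundary of the integration region.

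\medskip\noindent{\bf Lemma 1.} {\it Let $m_{k-1}(x')<\infty$ and $t_0\in(0,1)$. Suppose that the disc $|t-t_0|<d$ contains no center. Then $m_k(x',t)$ agrees, for almost every real $t$ in the disc, with a function holomorphic in the whole disc.}
\medskip

{\it Proof.} Let $Y_t=\{y\in\mathbb C^{n-k}:g(x',t,y)\ne0\}$. For real $t$, let $\Gamma_t\subset Y_t$ be the slice of our chamber.

We first identify the different $Y_t$ by the standard construction \cite{Jelonek}. The shortest tangent vector to $X$ with $dt=1$ has length $1/\nu$. By the definition of a center, $1/\nu$ is bounded by a multiple of $1+|z|$ when $t$ stays in a compact part of the disc. The flow along these vectors therefore cannot reach infinity in finite time. Along any path in the disc, it carries one $Y_t$ diffeomorphically onto another. The flow commutes with complex conjugation, so along the real axis it carries $\Gamma_{t_0}$ onto $\Gamma_t$.

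Next choose positive, rationally independent numbers $e_i$ and set
\begin{equation}
\Phi_\lambda=\prod_i g_i^{\,s_i+\lambda e_i},\qquad
m(t,\lambda)=\int_{\Gamma_t}\!dy\ \Phi_\lambda .
\end{equation}
For almost every real $t$ we have $m(t,0)<\infty$. Since the $g_i$ are bounded on the cube, $m(t,\lambda)$ is then holomorphic for $\Re\lambda>0$ and tends to $m(t,0)$ as $\lambda\downarrow0$.

We use the regularization of twisted cycles \cite{Twisted}, in the following form. Compactify $Y_t$ with a normal crossing boundary. If $\Phi_\lambda$ has nontrivial monodromy around every boundary divisor, the natural map from compact to locally finite twisted homology is an isomorphism. Replacing the edges of $\Gamma_t$ by Pochhammer circles gives a compact cycle $\gamma$ whose image is $p(\lambda)\Gamma_t$. The coefficients of $\gamma$ are entire in $\lambda$, and $p$ is a product of factors of the form (monodromy $-\,1$). When all exponents have positive real parts,
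\begin{equation}
\int_\gamma dy\ \Phi_\lambda=p(\lambda)\int_{\Gamma_t}\!dy\ \Phi_\lambda .
\end{equation}
In our case the coordinates $y_j$ are among the $g_i$, so on each boundary divisor at least one $g_i$ has a zero or a pole. By the choice of the $e_i$, the monodromy condition holds for all but countably many $\lambda$, and $p$ is not identically zero.

Take $\gamma$ and $p$ at $t_0$, transport $\gamma$ to a cycle $\gamma_t$ in $Y_t$, and define
\begin{equation}
h(t,\lambda)=\int_{\gamma_t}dy\ \Phi_\lambda .
\end{equation}
This is single valued because the disc is simply connected. It is entire in $\lambda$. It is holomorphic in $t$, since a compact cycle can be held fixed under a small change of $t$.

For real $t$, the image of $\gamma_t$ is $p(\lambda)\Gamma_t$. The isomorphism for $Y_t$ thus gives $h=p\,m$ for generic $\lambda$ with large real part. If $m(t,0)<\infty$, this identity extends to all $\Re\lambda>0$.

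Now expand $h/p$ in a Laurent series at $\lambda=0$. Its coefficients are holomorphic in $t$. For almost every real $t$, the limit as $\lambda\downarrow0$ is the finite number $m(t,0)$. The constant term is therefore the required function. $\Box$

\section{Growth of the partial integrals}

Analyticity alone does not exclude a narrow peak, as the function $\exp(-t^2/\epsilon)$ shows. We also need to control the size of $m_k$ at complex points. For this purpose I introduce a much larger set of special points. They occur only in the proof and are never computed.

\subsection{Motion of the roots}

Let $P_n=g$. Working downward, let $P_{k-1}$ be $x_{k-1}(1-x_{k-1})$ times the resultant of $P_k$ and $\partial P_k/\partial x_k$ with respect to $x_k$. Remove repeated factors at every stage, including from $P_n$. This is the projection used in cell decompositions \cite{Collins}. The $P_k$ are nonzero real polynomials whose degrees are bounded in terms of $n$ and $\Delta$. Set
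\begin{equation}
U_k=\{x\in\mathbb C^k:\ P_1\cdots P_k\ne0\}.
\end{equation}
Over $U_{k-1}$, the roots $t_{k\alpha}(x')$ of $P_k$ in the variable $x_k$ are finite, distinct and locally holomorphic. They include 0 and 1. Measure tangent vectors $v$ to $U_k$, and lengths of paths, with the norm
\begin{equation}
\|v\|=\max_{j\le k}\,\max_\alpha\,\big|\partial_v\ln(x_j-t_{j\alpha})\big| .
\label{norm}
\end{equation}

\medskip\noindent{\bf Lemma 2.} {\it For $k<n$, let $\chi$ be the difference of two roots of $P_{k+1}$. For $k=n$, let $\chi$ be one of the $g_i$. Then $|\partial_v\ln\chi|\le C\|v\|$ on $U_k$.}
\medskip

{\it Proof.} The argument uses holomorphic discs in the manner of the complex cells of Ref.~\cite{BN}. First let $\chi(\zeta)$ be an algebraic function of bounded degree that is holomorphic and nonzero for $|\zeta|<c$. Unless it is constant, it takes the value $\chi(0)$ at most $N$ times, with $N$ bounded. Hence $\ln[\chi(\zeta)/\chi(0)]$ omits one of the values $2\pi ij$ with $1\le j\le N$, and also one with $-N\le j\le-1$. Schottky's theorem bounds this logarithm for $|\zeta|\le c/2$. Schwarz's lemma then gives
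\begin{equation}
\big|\ln[\chi(\zeta)/\chi(0)]\big|\le C|\zeta|/c\qquad(|\zeta|\le c/2).
\label{schottky}
\end{equation}

It now suffices to show the following. For $x\in U_k$ and $\|v\|\le1$, there is a holomorphic algebraic map $x(\zeta)$ of bounded degree from a disc $|\zeta|<1/C$ into $U_k$, with value $x$ and derivative $v$ at $\zeta=0$.

Suppose that the first $k-1$ components have been constructed. Along them the roots $t_\beta(\zeta)$ of $P_k$ are holomorphic. By Eq.~(\ref{schottky}), we can shrink the disc by a bounded factor so that every difference of roots changes by at most $1/8$ of its initial modulus. Let $t_\alpha(0)$ be the root nearest to $x_k$, and set
\begin{equation}
x_k(\zeta)=t_\alpha(\zeta)+[x_k-t_\alpha(0)](1+b\zeta),\qquad b=\partial_v\ln(x_k-t_\alpha).
\end{equation}
This has the right value and derivative, and $|b|\le1$. For every $\beta$ we have $|t_\alpha(0)-t_\beta(0)|\le2|x_k-t_\beta(0)|$. Thus $x_k(\zeta)-t_\beta(\zeta)$ changes by at most $1/4+|\zeta|$ times its initial modulus. It does not vanish for $|\zeta|<1/2$, which completes the induction. $\Box$

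\subsection{Motion of the contours}

\noindent{\bf Lemma 3.} {\it Let $x\in U_k$ be a point of the real cube with $m_k(x)<\infty$. Then $m_k$ is finite and analytic on the component of $U_k\cap\mathbb R^k$ containing $x$. It continues analytically along every path in $U_k$ that starts at $x$. At the end of a path of length $\Lambda$, its modulus is at most $e^{C\Lambda}m_k(x)$.}
\medskip

{\it Proof.} For $k=n$, this follows from Lemma 2 and Eq.~(\ref{F}). Assume it for $k$, and take a real $x'\in U_{k-1}$ with $m_{k-1}(x')<\infty$. The real roots of $P_k$ divide $(0,1)$ into intervals $J$, and
\begin{equation}
m_{k-1}(x')=\sum_J\int_J dt\ m_k(x',t).
\label{intervals}
\end{equation}
The integrand is finite almost everywhere on each $J$. By the induction hypothesis, it is finite and analytic throughout $J$.

Let $x'(\tau)$, $0\le\tau\le\Lambda$, be a path in $U_{k-1}$ with unit speed. We drag the intervals along with the roots by interpolating their velocities, an idea used in a different setting in Ref.~\cite{PP}. By Lemma 2,
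\begin{equation}
|\dot t_\alpha-\dot t_\beta|\le C|t_\alpha-t_\beta| .
\end{equation}
Around each root, draw a disc whose radius is one quarter of the distance to the nearest other root. On the disc around $t_\alpha$, define $u(\tau,t)=\dot t_\alpha$. Points in the discs around $t_\alpha$ and $t_\beta$ are at least $|t_\alpha-t_\beta|/2$ apart, so $u$ has a bounded Lipschitz constant $K$ in $t$. Extend its real part to the plane by
\begin{equation}
\Re u(\tau,t)=\min_{t'\ {\rm in\ the\ discs}}\big[\Re u(\tau,t')+K|t-t'|\big],
\end{equation}
and do the same for its imaginary part. The extension has Lipschitz constant at most $2K$.

The flow $\Psi_\tau$ of $u$ carries roots to roots and stretches lengths by at most $e^{C\Lambda}$. For $t\in J$ and every root, it satisfies
\begin{equation}
\left|\frac{d}{d\tau}\ln\big[\Psi_\tau(t)-t_\alpha(\tau)\big]\right|\le C .
\end{equation}
Thus $(x'(\tau),\Psi_\tau(t))$ is a path in $U_k$ of length at most $C\Lambda$. Continue $m_k$ along each such path and integrate the result over $\Psi_\tau(J)$. The induction hypothesis gives
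\begin{equation}
\sum_J\int_{\Psi_\tau(J)}|dt|\,|m_k|\le e^{C\Lambda}\sum_J\int_Jdt\ m_k(x',t)=e^{C\Lambda}m_{k-1}(x').
\label{growth}
\end{equation}

It remains to check that these contour integrals are the analytic continuation of $m_{k-1}$. Near a given point of the path, translate the two end pieces of each contour rigidly with their roots. Keep the middle piece fixed, and join it to the ends by short segments. The resulting integral is holomorphic in $x'$ by dominated convergence, since the translated points move along paths of bounded length in the norm (\ref{norm}). The flow also translates the end pieces rigidly. By Cauchy's theorem, the two constructions agree for nearby $\tau$. The holomorphic germs therefore continue one another along the path.

For a real path, replace $u(\tau,t)$ by $[u(\tau,t)+\overline{u(\tau,\bar t\,)}]/2$. This has the same properties, and its flow preserves the real axis. The continued integral is then the right side of Eq.~(\ref{intervals}) at the new point, so it equals $m_{k-1}$ there. $\Box$

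\section{The bound on the weights}

We can now prove Eq.~(\ref{key}). Take a real point $(x',x_k)\in U_k$ in the cube with $m_{k-1}(x')<\infty$, and let $d=d_k$ be the distance from $x_k$ to the nearest center. By Lemma 1, $m_k(x',t)$ extends holomorphically to $|t-x_k|<d$.

This disc may contain roots of $P_k$, but we can draw a circle that avoids them. Let $N$ be the number of roots and put $\eta=d/(8N)$. The radii for which the circle about $x_k$ passes within $\eta$ of a root have total measure at most $d/4$. Choose a radius $r\in[d/4,3d/4]$ that is not among them.

Let $t_1$ be real with $|t_1-x_k-r|\le\eta/2$. The path from $t_1$ to $x_k+r$ and then around the circle stays at least $\eta/2$ from every root. Its length in the norm (\ref{norm}) is at most $1+32\pi N$. By Lemma 3, the holomorphic extension is bounded on the circle by $C\,m_k(x',t_1)$. The maximum principle gives
\begin{equation}
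m_k(x',x_k)\le C\,m_k(x',t_1).
\end{equation}
Integrating over the interval of $t_1$, which has length $\eta$, we obtain $d_k\,m_k\le C\,m_{k-1}$. This is Eq.~(\ref{key}).

Set $V=d_1\cdots d_n$, which is less than 1. Applying Eq.~(\ref{key}) for each $k$ gives
\begin{equation}
FV\le C\,I
\label{first}
\end{equation}
almost everywhere.

By resolution of singularities, the convergence of $\int F$ on a chamber is equivalent to finitely many strict linear inequalities among the $s_i$ \cite{Atiyah}. Hence $R<\infty$ for some $\delta\in(0,1]$, and $R\ge1$ by Jensen's inequality. The centers do not depend on the exponents, so Eq.~(\ref{first}) also applies to $F^{1+\delta}$ with the same $V$. It gives $F^{1+\delta}V\le C\,I^{1+\delta}R$, or
\begin{equation}
FV\le C\,I\,\big(RV^\delta\big)^{1/(1+\delta)} .
\label{second}
\end{equation}
Write $\omega=\ln(1/V)$ and $\omega_0=(\ln R)/\delta$. Equations (\ref{first}) and (\ref{second}) together imply
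\begin{equation}
FV\le C\,I\exp\!\big[-\tfrac12\delta\max(\omega-\omega_0,0)\big].
\end{equation}

The function $\varphi$ decreases on $(0,1)$, and $x_k$ is at least as close to $a_j$ as to the $j$th center. Thus $\rho_k\ge\varphi(d_k)/(2N_k)$. Using Eq.~(\ref{count}) and $\ln(1/d_k)\le\omega$, we find
\begin{equation}
\frac F\rho\le C\,FV\,(2+\omega)^{2n}\le C\,I\,(\omega_0+1/\delta)^{2n}.
\end{equation}
This is Eq.~(\ref{main}), and Theorem 1 is proved. $\Box$

Equation (\ref{second}) also shows that the weights remain bounded if $\varphi(u)$ is replaced by $a\,u^{a-1}$ with $0<a\le\delta/(1+\delta)$. When $\delta$ is known, this choice places fewer points at extremely small distances.

\section{Sampling for soft and collinear singularities}

When the singularities lie on linear subspaces, we can avoid computing centers. Here we work on $\mathbb R^n$, without mapping it to the cube, and measure momenta in units of $\mu$.

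Let $\ell_i(x)=A_i\cdot x-b_i$, $i=1,\dots,M$, be nonconstant affine functions whose coefficient matrix $A$ has rank $n$. Call $F\ge0$ {\it slowly varying} if there is a $K$ such that $F(\tilde x)\ge F(x)/K$ whenever all ratios $\ell_i(\tilde x)/\ell_i(x)$ lie in $[1/2,3/2]$. Sums, products and real powers of positive slowly varying functions are slowly varying.

\subsection{The choice of points}

For a set $B$ of $n$ rows, let $A_B$ be the corresponding square matrix. Choose $B$ with probability $(\det A_B)^2/\det(A^TA)$. To do this, orthonormalize the columns of $A$. Then select rows successively, with probabilities proportional to their squared distances from the span of the rows already selected \cite{HKPV}.

Draw the values $\ell_i$, $i\in B$, independently with density
\begin{equation}
\psi(u)=\frac1{2|u|\,(\pi^2+\ln^2|u|)},
\end{equation}
and solve the linear equations for $x$. With $D={\rm diag}\,\psi(\ell_i(x))$, assign the weight
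\begin{equation}
w=\frac{f(x)\,\det(A^TA)}{|\det A_B|\ \det(A^TDA)} .
\label{flatweight}
\end{equation}
This is a multichannel method \cite{KP} in which a determinant performs the sum over channels. Apart from evaluating $f$, it takes $O(Mn^2)$ operations per point.

\medskip\noindent{\bf Theorem 2.} {\it Suppose that $|f|\le F$, where $F$ is integrable, semialgebraic and slowly varying. Then the weight (\ref{flatweight}) is bounded and has expectation $\int f$.}
\medskip

{\it Proof.} Given $B$, the density of $x$ is $|\det A_B|\prod_{i\in B}\psi(\ell_i)$. The Cauchy-Binet formula,
\begin{equation}
\det(A^TDA)=\sum_B(\det A_B)^2\prod_{i\in B}\psi(\ell_i),
\label{CB}
\end{equation}
then gives the expectation.

Let $W=\prod_i\max(|\ell_i|^\epsilon,|\ell_i|^{-\epsilon})$. For small $\epsilon>0$, the function $FW$ is integrable. To see this, map to the cube. There $F$ times the jacobian lies in $L^{1+\delta}$, as in Sec.~VII, while $W$ lies in $L^{1+1/\delta}$ for small $\epsilon$. H\"older's inequality applies.

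The function $FW$ is also slowly varying. It is therefore bounded below by a fixed multiple of its value at $x$ throughout the Dikin ellipsoid \cite{Dikin}
\begin{equation}
\sum_i\big[\ell_i(\tilde x)/\ell_i(x)-1\big]^2\le\tfrac14 .
\end{equation}
The volume of this ellipsoid is proportional to $(\det H)^{-1/2}$, where $H=\sum_iA_iA_i^T/\ell_i(x)^2$. Integrating over it and using the Cauchy-Binet formula for $H$ gives
\begin{equation}
FW\le K_1\sqrt{\det H}\le K_1\sum_B\frac{|\det A_B|}{\prod_{i\in B}|\ell_i|},
\end{equation}
with $K_1$ independent of $x$. Every factor of $W$ is at least 1, and $1/[|u|\max(|u|^\epsilon,|u|^{-\epsilon})]$ is bounded by a multiple of $\psi(u)$. Hence
\begin{equation}
F\le K_2\sum_B|\det A_B|\prod_{i\in B}\psi(\ell_i).
\end{equation}
Let $\beta$ be the smallest nonzero $|\det A_B|$. Equation (\ref{CB}) now gives $|w|\le K_2\det(A^TA)/\beta^2$. $\Box$

\subsection{The choice of the functions $\ell_i$}

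For an amplitude with fixed external momenta, list the three components of each propagator momentum $\vec k$. Do this in a frame aligned with each lightlike external momentum $p$. Then $|\vec k|$ and $|\vec k_T|$ are slowly varying.

A collinear energy denominator is a sum of terms $|\vec k|-k_\parallel$, taken over lines whose momenta add up to $\vec p$. Each term equals $\vec k_T^{\,2}/(|\vec k|+k_\parallel)$ for $k_\parallel>0$ and $|\vec k|+|k_\parallel|$ for $k_\parallel<0$. These denominators are therefore slowly varying too. Theorem 2 covers any integrable semialgebraic bound built from these quantities by sums, products and powers. This includes nested soft and collinear limits at every loop order, and it requires neither exponents nor a table of subgraphs.

The soft exchange ridge of Ref.~\cite{Soper} is also of this kind at fixed, noncollinear final state momenta. Its size is $1/[|\vec l\,|(|e|+|\vec l\,|^2)]$, where $e$ is the energy denominator that vanishes on the ellipsoid. Near $\vec l=0$, the linear part of $e$ differs from $e$ by $O(|\vec l\,|^2)$. We can thus replace $e$ by its linear part and add that function to the list.

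Finally, a change of variables can make curved surfaces flat. Consider a three loop graph whose propagators carry only the spatial momenta $\vec P$, $\vec a$, $\vec P-\vec a$, $\vec c$ and $\vec P-\vec c$, up to sign. The graphs containing the amplitude of type (d) in Ref.~\cite{Soper} are examples. Let $E_0,\dots,E_4$ be the lengths of these vectors. Applying elliptical coordinates to both $\vec a$ and $\vec c$ gives
\begin{equation}
d\vec P\,d\vec a\,d\vec c=E_1E_2E_3E_4\ dE_0\cdots dE_4\ d\Omega_P\,d\phi_a\,d\phi_c .
\end{equation}
All real energy denominators are linear in the $E_j$, as are the triangle inequalities that bound the region. The ellipsoid, the sphere, their point of tangency and the two jet limit all become parts of one arrangement of hyperplanes. With the angles sampled uniformly, Theorem 2 applies to any integrable semialgebraic bound that is slowly varying in these variables.

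\section{Conclusions}

For a piecewise algebraic integrand, absolute convergence is enough to construct a density of points with bounded weights. The construction is the same at every loop order. At each step one locates the values at which the remaining integrations can be pinched and samples the distance to them on a logarithmic scale. The ideal conditional density is at most a constant divided by that distance, however the singular surfaces meet. For singularities on linear subspaces, one linear solve and a few determinants replace the search for these values.

I have not implemented either method, and the statements assume exact arithmetic. The proof gives no useful numerical value for the constant in Theorem 1. The number of centers can grow exponentially with the number of variables, and finding them for a realistic graph may be expensive. The polynomial cost in Theorem 2 is the cost per point; the bound on its weights can still grow rapidly with the size of the graph.

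Finally, a choice of points cannot repair an integral that converges only conditionally. The rearrangement of the integrand near the two jet limit that is called for in Ref.~\cite{Soper} is a separate problem, which I have not addressed. Theorem 1 supplies bounded weights, including in that limit, for any piecewise algebraic arrangement that converges absolutely.

\end{document}
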